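\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\tx}{\tilde{x}}

\title{Short Proofs of Tight Bounds for\\ Sparse Circular Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In circular trace reconstruction, we must recover a binary string of length $n$, up to rotation, from copies that have been subjected to random deletions and then randomly rotated. For strings with a constant number of ones, Burudgunte, Valiant and Wang (ITCS 2026) proved that $\tilde O(n^6)$ traces are sufficient and that $\tilde\Omega(n^5)$ can be necessary.

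We give short, self-contained proofs of both results, in the sharper forms $O(n^6)$ and $\Omega(n^6)$. Our algorithm averages a fixed list of bounded functions of the traces. Its analysis reduces the distances between ones modulo a number of size about $\sqrt n$, which removes the need to cluster them. Our lower bound comes from a single generating function expansion, applied to an example that can be checked by hand.
\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string is what remains after each bit is independently deleted with a constant probability $p$. In the circular model of Narayanan and Ren~\cite{NR}, each trace is also rotated by a uniformly random amount, and the task is to identify the original string up to rotation from as few traces as possible.

The rotation is costly even when the string has only a constant number $k$ of ones. Without it, we could estimate the length of each run of zeros separately. With it, we do not know which run of the trace came from which run of the string. Burudgunte, Valiant and Wang~\cite{BVW} showed that $O(n^6\log^{12}n)$ traces nevertheless distinguish any two cyclically distinct $k$-sparse strings of length $n$. They also found a pair with $k=12$ that requires $\Omega(n^5/\log^5 n)$ traces.

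\subsection{Our Contributions}

We give simpler proofs of both bounds of~\cite{BVW}. The proofs also remove the logarithmic factors and close the gap between the exponents.

\begin{informal}[Informal version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Fix any deletion probability $p\in(0,1)$. For every constant $k$, any $k$-sparse string of length $n$ can be reconstructed up to rotation from $O(n^6)$ circular traces. For $k=6$ and $n$ a multiple of $6$, there are two strings that require $\Omega(n^6)$ traces to distinguish.
\end{informal}

The upper bound in~\cite{BVW} clusters the run lengths, treats two cases according to the pattern of clusters, introduces statistics adapted to the period of that pattern, and discards atypical traces. The lower bound there expands likelihood ratios using Newton's identities, truncates their tails, and ends with a computer search. None of these steps is needed here. Beyond elementary algebra and probability, we use the irreducibility of cyclotomic polynomials, Cauchy's integral formula, and Hoeffding's inequality.

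\subsection{Technical Overview}

As in~\cite{BVW}, we describe a string $10^{x_1}\cdots10^{x_k}$ by its vector of \emph{gaps} $x=(x_1,\dots,x_k)$. If all its ones survive, a trace shows us independent binomials $Z_j\sim\Bin(x_j,q)$ up to rotation, where $q=1-p$. Both bounds start from the identity
\begin{equation}\label{eq:pgf}
\E\big[w^{Z_j}\big]=(p+qw)^{x_j}.
\end{equation}

\paragraph{Cyclic Statistics.}
A cyclic statistic is a monomial in the gaps, summed over all rotations. It is known that those of degree at most $6$ determine an integer vector up to rotation, and that degree $5$ is not enough~\cite{GM}. We include short proofs of both facts.

\paragraph{Lower Bound.}
We expand the generating function of $(Z_1,\dots,Z_k)$ around the all-ones point. The coefficients of degree $r$ are combinations of cyclic statistics, and each contributes $O(n^{-r/2})$ to the Hellinger distance. Agreement up to degree $5$ therefore leaves a distance of $O(n^{-3})$.

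\paragraph{Upper Bound.}
Cyclic statistics are expensive to estimate because the gaps can be as large as $n$. We apply the degree $6$ theorem instead to the gaps \emph{reduced modulo} some $Q=\Theta(\sqrt n)$. Reduction commutes with rotation, and a suitable $Q$ keeps two given vectors cyclically distinct. By interpolation, a reduced gap divided by $Q$ is exactly a polynomial in $e^{2\pi i x_j/Q}$ of bounded degree and with bounded coefficients. By~\eqref{eq:pgf}, such polynomials have bounded unbiased estimators. We thus obtain a bounded function of the trace whose mean separates the two strings by $Q^{-6}=\Theta(n^{-3})$.

\subsection{Structure of the Rest of the Paper}

Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:defs} sets up notation. Section~\ref{sec:cyclic} proves the degree $6$ theorem, which Section~\ref{sec:upper} uses for the upper bound. Section~\ref{sec:lower} proves the lower bound and depends only on the definitions.

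\subsection{Related Work}\label{sec:related}

Narayanan and Ren~\cite{NR} proved an $\tilde\Omega(n^3)$ lower bound using strings with three ones. The closest work to ours is~\cite{BVW}, from which we take the use of cyclic statistics to control both bounds, and the reduction of the lower bound to a channel that deletes only zeros. For unrestricted strings in the linear model, recent preprints give a quasipolynomial upper bound~\cite{BVW2} and a superpolynomial lower bound~\cite{OAI}. The latter carries over to unrestricted circular strings by a reduction in~\cite{NR}, but does not concern constant sparsity.

Cyclic statistics are also known as higher-order autocorrelations, or decks. The degree $6$ theorem, proved independently in~\cite{BVW}, is due to Gr\"unbaum and Moore~\cite{GM}; see~\cite{KK,AB} for accounts of their work and~\cite{Peb,CO,AB} for extensions to other groups. Section~\ref{sec:cyclic} condenses the known argument, whose ingredients are ratios of Fourier coefficients (going back to~\cite{AK}), Galois conjugacy, and sums of two or three units. Vectors of length $6$ that agree up to degree $5$ appear in~\cite{GM,CO} and are classified by Agulnick and Busick-Warner~\cite{AB}. Our example is a small member of that family. We claim neither algebraic fact as new.

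Evaluating~\eqref{eq:pgf} with $p+qw$ on a short arc of the unit circle is the method of~\cite{DOS,NP}, and was applied to binomial mixtures in~\cite{KMMP}. Moduli of size about $\sqrt n$ have a precedent in work on separating words~\cite{Rob}. Lower bounds from matching moments appear in~\cite{BCFSS} for deletion channels and in~\cite{BNR} for rotated signals with Gaussian noise. Lemma~\ref{lem:diff} is a form of the classical norm formula for Krawtchouk polynomials. What we add is the separation argument of Lemma~\ref{lem:separate} and the truncation-free proof of Lemma~\ref{lem:moments}.

\section{Definitions}\label{sec:defs}

Fix $k\ge1$ and $p\in(0,1)$, and let $q=1-p$. Implied constants may depend on $k$ and $p$, and we do not optimize them. Coordinates of vectors are indexed modulo $k$, and $(\sigma^c x)_j=x_{j+c}$ defines the \emph{cyclic shift} of $x$ by $c\in\Z_k$. Two vectors or strings are \emph{cyclically distinct} if neither is a cyclic shift of the other.

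A string is \emph{$k$-sparse} if it has exactly $k$ ones. Up to a cyclic shift it equals $10^{x_1}\cdots10^{x_k}$, and we identify it with its \emph{gap vector} $x$. Two such strings are cyclically distinct exactly when their gap vectors are.

\begin{definition}
A \emph{trace} $\tx\sim\Del(x)$ is obtained by deleting each bit of $x$ independently with probability $p$ and applying a uniformly random cyclic shift to the result. Its law is unchanged if $x$ is cyclically shifted. Given independent traces, an algorithm \emph{reconstructs} $x$ if it outputs a cyclic shift of $x$. It \emph{distinguishes} $x$ from $y$ if, whichever of the two generated the traces, it names that one with probability at least $2/3$.
\end{definition}

\begin{definition}
A \emph{cyclic statistic of order $m$} is a function $S(x)=\sum_{c\in\Z_k}x_{j_1+c}\cdots x_{j_m+c}$, where the indices $j_1,\dots,j_m$ may repeat. Two vectors \emph{agree up to order $m$} if all their cyclic statistics of order at most $m$ are equal.
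\end{definition}

By linearity, if $x$ and $y$ agree up to order $m$, then
\begin{equation}\label{eq:agree}
\sum_{c\in\Z_k}P(\sigma^cx)=\sum_{c\in\Z_k}P(\sigma^cy)\qquad\text{for every complex polynomial $P$ of degree at most $m$.}
\end{equation}

\section{Six Orders Determine an Integer Vector}\label{sec:cyclic}

We show that the ratio of the two Fourier transforms extends to a character on each cyclic subgroup generated by a point of their support, and then glue these characters together.

\begin{lemma}\label{lem:six}
If $x,y\in\Z^k$ agree up to order $6$, then $y$ is a cyclic shift of $x$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/k}$ and $\hat x(a)=\sum_jx_j\omega^{aj}$ for $a\in\Z_k$. Shifting $x$ by $c$ multiplies $\hat x(a)$ by $\omega^{-ac}$. So if $a_1+\dots+a_m=0$ and $m\le6$, the polynomial $\hat x(a_1)\cdots\hat x(a_m)$ is shift-invariant, and by~\eqref{eq:agree} it equals $\hat y(a_1)\cdots\hat y(a_m)$. The pair $(a,-a)$ gives $|\hat x(a)|=|\hat y(a)|$, so $\hat x$ and $\hat y$ have the same support $A$. Setting $r=\hat y/\hat x$ on $A$, we get
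\begin{equation}\label{eq:relations}
r(a_1)\cdots r(a_m)=1\qquad\text{whenever } a_1,\dots,a_m\in A \text{ sum to $0$ and } m\le 6 .
\end{equation}
If $u$ is coprime to $k$, then $\omega^a$ and $\omega^{ua}$ have the same minimal polynomial over $\mathbb Q$. Since $x$ has integer entries, this gives $uA=A$. In particular $-A=A$, and $r(-a)=r(a)^{-1}$.

\emph{Extending $r$.} For each $g\in\Z_k$ of the form $a_1+\dots+a_m$ with $a_1,\dots,a_m\in A$ and $0\le m\le3$, set $R(g)=r(a_1)\cdots r(a_m)$. This is well defined, because subtracting two representations of $g$ gives a relation covered by~\eqref{eq:relations}. We claim that
\begin{equation}\label{eq:powers}
R(ta)\text{ is defined and equals }r(a)^t\qquad\text{for all }a\in A,\ t\in\Z.
\end{equation}
Suppose $t$ is even. By the Chinese remainder theorem, choose $u$ with $u\not\equiv0,t\pmod\ell$ for each prime $\ell\mid k$. (For $\ell=2$ the two forbidden residues coincide.) Both $u$ and $t-u$ are coprime to $k$, so $ta=ua+(t-u)a$ is a sum of two elements of $A$. Adding $\pm a$ as a third gives $R((t\pm1)a)=R(ta)\,r(a)^{\pm1}$. One of any two consecutive integers is even, so $R((t+1)a)=R(ta)\,r(a)$ for every $t$. As $R(0)=1$, the claim follows.

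\emph{Finding the shift.} Let $d_a$ be the order of $a\in A$ in $\Z_k$. By~\eqref{eq:powers}, $r(a)^{d_a}=1$. Since $\omega^a$ is a primitive $d_a$-th root of unity, $r(a)=\omega^{c_aa}$ for an integer $c_a$, and then $R(g)=\omega^{c_ag}$ for every multiple $g$ of $a$. For $a,b\in A$, an element $g$ of order $\gcd(d_a,d_b)$ is a multiple of both. Hence $\omega^{c_ag}=\omega^{c_bg}$, that is, $c_a\equiv c_b\pmod{\gcd(d_a,d_b)}$.

The congruences $c\equiv c_a\pmod{d_a}$ are thus pairwise compatible, so they have a common solution: for each prime $\ell$, take the highest power $\ell^e$ dividing some $d_a$, and require $c\equiv c_a\pmod{\ell^e}$ for that $a$. Then $\hat y(a)=\omega^{ca}\hat x(a)$ for all $a\in\Z_k$, so $y=\sigma^{-c}x$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Let $Q_0=\lceil\sqrt{kn}\rceil$, and let $\mathcal I$ be the set of pairs $(Q,t)$ with $Q\in\{Q_0,\dots,Q_0+k\}$ and $t\in\{0,\dots,12k\}^k$. For each of these $O(1)$ pairs, define
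\[
M_{Q,t}(x)=\sum_{c\in\Z_k}\exp\Big(\frac{2\pi i}{Q}\sum_{j=1}^k t_jx_{j+c}\Big).
\]
We show that these exponential sums separate cyclically distinct vectors (Section~\ref{sec:separate}) and are easy to estimate (Section~\ref{sec:estimate}). The algorithm follows in Section~\ref{sec:algorithm}.

\subsection{Separating Gap Vectors}\label{sec:separate}

\begin{lemma}\label{lem:separate}
There is $\gamma>0$, depending only on $k$, such that any cyclically distinct $x,y\in\{0,\dots,n\}^k$ satisfy $|M_{Q,t}(x)-M_{Q,t}(y)|\ge\gamma n^{-3}$ for some $(Q,t)\in\mathcal I$.
\end{lemma}

\begin{proof}
\emph{Choosing the modulus.} Any two of the $k+1$ moduli have gcd at most $k$, and so have lcm greater than $Q_0^2/k\ge n$. Hence for each of the $k$ shifts $c$, the congruence $x\equiv\sigma^cy$ holds for at most one modulus. We can therefore fix a $Q$ modulo which $x$ and $y$ are still cyclically distinct. Let $\zeta=e^{2\pi i/Q}$.

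\emph{Reducing the gaps.} Let $V$ be the set of entries of $x$ and $y$. The at most $2k$ points $\zeta^v$, $v\in V$, miss some open arc of the unit circle of length $\pi/k$. Let $e^{i\beta}$ be its midpoint, with $0\le\beta<2\pi$, and put $h(z)=\frac{1}{2\pi i}\log z$, using the branch $\beta<\arg z<\beta+2\pi$. For $v\in V$, the number $v'=Q\,h(\zeta^v)$ is an integer congruent to $v$ modulo $Q$. Replacing each entry $v$ by $v'$ thus gives cyclically distinct integer vectors $x'$ and $y'$. By Lemma~\ref{lem:six}, some cyclic statistic $S$, with indices $j_1,\dots,j_m$ and $m\le6$, has
\[
|S(x')-S(y')|\ge1 .
\]

\emph{Replacing $h$ by a polynomial.} Let $W(u)=\prod_{v\in V}(u-\zeta^v)$, and let $\Gamma$ be the positively oriented boundary of the region
\[
\tfrac12\le|z|\le2,\qquad \beta+\tfrac{\pi}{4k}\le\arg z\le\beta+2\pi-\tfrac{\pi}{4k}.
\]
Following Hermite's interpolation formula, define
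\[
H(u)=\frac1{2\pi i}\oint_\Gamma\frac{W(z)-W(u)}{z-u}\cdot\frac{h(z)}{W(z)}\,dz .
\]
The first factor of the integrand is a polynomial in $u$ of degree less than $2k$, with coefficients $O(1)$ for $z\in\Gamma$. The second factor is $O(1)$, because the roots of $W$ lie at distance at least $\min\{\frac12,\sin\frac\pi{4k}\}$ from $\Gamma$. So $H$ is a polynomial of degree less than $2k$ whose coefficients are bounded in terms of $k$ alone. At $u=\zeta^v$, which lies inside $\Gamma$, the integrand is $h(z)/(z-u)$. Cauchy's formula gives $H(\zeta^v)=h(\zeta^v)=v'/Q$.

Now expand $H(u_{j_1})\cdots H(u_{j_m})=\sum_t\lambda_t\,u_1^{t_1}\cdots u_k^{t_k}$, where $t\in\{0,\dots,12k\}^k$ and $\sum_t|\lambda_t|=O(1)$. Substituting $u_j=\zeta^{x_{j+c}}$ and summing over $c$ gives $Q^{-m}S(x')=\sum_t\lambda_tM_{Q,t}(x)$. The same holds for $y$, so
\[
Q^{-6}\le\Big(\sum_t|\lambda_t|\Big)\max_t|M_{Q,t}(x)-M_{Q,t}(y)| .
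\]
Since $Q=O(\sqrt n)$, the lemma follows.
\end{proof}

\subsection{Estimating Exponential Sums}\label{sec:estimate}

Given $(Q,t)\in\mathcal I$, let $\theta_j=2\pi t_j/Q$ and $w_j=(e^{i\theta_j}-p)/q$. For a trace $\tx$ with exactly $k$ ones and gap vector $Z$, set
\[
f_{Q,t}(\tx)=q^{-k}\sum_{c\in\Z_k}\prod_{j=1}^kw_j^{Z_{j+c}},
\]
which does not depend on which gap is listed first. For all other traces set $f_{Q,t}(\tx)=0$.

\begin{lemma}\label{lem:estimate}
If $x$ is $k$-sparse of length $n$ and $\tx\sim\Del(x)$, then $\E f_{Q,t}(\tx)=M_{Q,t}(x)$, and $|f_{Q,t}(\tx)|=O(1)$ always.
\end{lemma}

\begin{proof}
All $k$ ones survive with probability $q^k$. Given this event, the gaps of the trace are, up to a cyclic shift, independent variables $Z_j\sim\Bin(x_j,q)$. Since $p+qw_j=e^{i\theta_j}$, the first claim follows from~\eqref{eq:pgf}. For the second, $\theta_j=O(n^{-1/2})$ gives
\[
|w_j|^2=1+2p\,(1-\cos\theta_j)/q^2=1+O(1/n),
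\]
and the exponents in each product sum to at most $n$.
\end{proof}

\subsection{Our Algorithm}\label{sec:algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Match-Exponential-Sums}}\label{alg:main}
\DontPrintSemicolon
\KwIn{$n,k,p$; independent traces $\tx^{(1)},\dots,\tx^{(T)}$}
$\widehat M_{Q,t}\gets\frac1T\sum_{s=1}^Tf_{Q,t}(\tx^{(s)})$ for each $(Q,t)\in\mathcal I$\;
\Return a $k$-sparse string $y$ of length $n$ minimizing $\max_{(Q,t)\in\mathcal I}|\widehat M_{Q,t}-M_{Q,t}(y)|$\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $\delta\in(0,1)$, Algorithm~\ref{alg:main} reconstructs any $k$-sparse string $x$ of length $n$ with probability at least $1-\delta$ from $T=O(n^6\log(2/\delta))$ traces. In particular, $O(n^6)$ traces distinguish any two cyclically distinct $k$-sparse strings of length $n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:estimate}, we may apply Hoeffding's inequality to the real and imaginary parts of the $O(1)$ estimates. With $T=O(n^6\log(2/\delta))$, all of them satisfy $|\widehat M_{Q,t}-M_{Q,t}(x)|<\gamma n^{-3}/2$ with probability at least $1-\delta$. The maximum in the last line of the algorithm is then less than $\gamma n^{-3}/2$ for $y=x$. By Lemma~\ref{lem:separate}, it is greater than $\gamma n^{-3}/2$ for every $y$ cyclically distinct from $x$.
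\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first bound the finite differences of a binomial distribution. We then use this bound to show that agreement of cyclic statistics makes traces hard to tell apart, and finish with the example.

Let $b_N$ be the probability mass function of $\Bin(N,q)$. For fixed $N\ge1$ and each $r\ge0$, let $\Delta_r(s)$ be the coefficient of $w^s$ in $(p+qw)^N\,(q(w-1))^r$. Note that $\Delta_r$ vanishes outside $\{0,\dots,N+r\}$, the support of $b_{N+r}$.

\begin{lemma}\label{lem:diff}
$\displaystyle\sum_{s=0}^{N+r}\frac{\Delta_r(s)^2}{b_{N+r}(s)}\le(q/p)^r\binom{N+r}{r}^{-1}$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_{N+r}$ be independent bits of mean $q$, with sum $Z$. Let $Y$ be the average of $\prod_{j\in J}(B_j-q)/p$ over all $r$-element sets $J$ of indices. These products are orthogonal and have second moment $(q/p)^r$, so $\E Y^2$ is the right-hand side above.

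Since $\E[w^{B_j}(B_j-q)/p]=q(w-1)$, we have $\E[Yw^Z]=(p+qw)^N(q(w-1))^r$. In other words, $\Delta_r(s)=\E[Y\mathbf 1_{Z=s}]$. By Cauchy--Schwarz, $\Delta_r(s)^2\le b_{N+r}(s)\,\E[Y^2\mathbf 1_{Z=s}]$. Divide by $b_{N+r}(s)$ and sum over $s$.
\end{proof}

In the next lemma, implied constants may also depend on $x$ and $y$. Unlike the corresponding result in~\cite{BVW}, it does not require $y$ to be a permutation of $x$.

\begin{lemma}\label{lem:moments}
Fix cyclically distinct $x,y\in\Z_{\ge0}^k$ that agree up to order $m$. Then $\Omega(N^{m+1})$ traces are needed to distinguish $10^{N+x_1}\cdots10^{N+x_k}$ from $10^{N+y_1}\cdots10^{N+y_k}$.
\end{lemma}

\begin{proof}
For $\alpha\in\Z_{\ge0}^k$, write $|\alpha|=\sum_j\alpha_j$, and define functions of $s\in\Z^k$ by $b_{N+\alpha}(s)=\prod_jb_{N+\alpha_j}(s_j)$ and $\Delta_\alpha(s)=\prod_j\Delta_{\alpha_j}(s_j)$. Consider the distributions
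\[
\mu=\frac1k\sum_{c\in\Z_k}b_{N+\sigma^cx},\qquad \nu=\frac1k\sum_{c\in\Z_k}b_{N+\sigma^cy}.
\]
Given a sample $s$, we can write down $10^{s_1}\cdots10^{s_k}$, delete each one with probability $p$, and shift at random. This turns $\mu$ and $\nu$ into the two trace distributions. So it suffices to show that $\mu$ and $\nu$ are hard to distinguish.

\emph{Expanding the difference.} Since $p+qw=1+q(w-1)$, the binomial theorem and~\eqref{eq:pgf} give $b_{N+a}=\sum_{r=0}^a\binom ar\Delta_r$ for each integer $a\ge0$. Therefore
\[
\mu-\nu=\sum_\alpha\kappa_\alpha\Delta_\alpha,\qquad
\kappa_\alpha=\frac1k\sum_{c\in\Z_k}\bigg(\prod_j\binom{x_{j+c}}{\alpha_j}-\prod_j\binom{y_{j+c}}{\alpha_j}\bigg).
\]
The sum is finite and its coefficients do not depend on $N$. As $\prod_j\binom{x_j}{\alpha_j}$ is a polynomial in $x$ of degree $|\alpha|$, equation~\eqref{eq:agree} gives $\kappa_\alpha=0$ for $|\alpha|\le m$.

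\emph{Bounding each term.} Use the norm $\|f\|^2=\sum_sf(s)^2/(\mu(s)+\nu(s))$, summed over the support of $\mu+\nu$. If $\kappa_\alpha\ne0$, then $\alpha\le v$ entrywise for some cyclic shift $v$ of $x$ or $y$. Repeated use of the pointwise inequality $b_{L+1}\ge p\,b_L$ gives
\[
\mu+\nu\ \ge\ \tfrac1k\,b_{N+v}\ \ge\ \tfrac1k\,p^{|v|}\,b_{N+\alpha}.
\]
Applying Lemma~\ref{lem:diff} in each coordinate, we get $\|\Delta_\alpha\|^2=O(N^{-|\alpha|})$. By the triangle inequality, $\|\mu-\nu\|^2=O(N^{-m-1})$.

\emph{Counting samples.} The Hellinger distance satisfies
\[
d_H(\mu,\nu)^2:=\sum_s\big(\sqrt{\mu(s)}-\sqrt{\nu(s)}\big)^2\le\|\mu-\nu\|^2=O(N^{-m-1}).
\]
Total variation distance is at most $d_H$, and $d_H^2$ is subadditive over independent samples. So the laws of $T$ samples from $\mu$ and from $\nu$ have total variation distance $O(\sqrt{TN^{-m-1}})$. Distinguishing them requires a distance of at least $1/3$, and hence $T=\Omega(N^{m+1})$.
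\end{proof}

\begin{theorem}\label{thm:lower}
Let $x=(0,1,4,6,5,2)$, and let $y=(2,5,6,4,1,0)$ be its reversal. The $6$-sparse strings with gaps $N+x_j$ and $N+y_j$, of length $n=6N+24$, are cyclically distinct, and $\Omega(n^6)$ traces are needed to distinguish them.
\end{theorem}

\begin{proof}
The entry $0$ is cyclically followed by $1$ in $x$ and by $2$ in $y$, so the vectors are cyclically distinct. By Lemma~\ref{lem:moments}, it remains to show that they agree up to order $5$.

Subtracting $3$ from the entries of $x$ gives $v=(-3,-2,1,3,2,-1)$, which satisfies the recurrence $v_{j+1}=v_j-v_{j-1}$. Its characteristic roots are $e^{\pm i\pi/3}$, so for some real $\rho$, the vector $x$ belongs to the family
\[
X(\phi)=\big(3+\rho\cos(\pi j/3+\phi)\big)_{j=1}^6,\qquad\phi\in\mathbb R .
\]
Reversal changes only the phase $\phi$, so $y$ belongs to the same family. If $S$ is a cyclic statistic of order at most $5$, then $S(X(\phi))$ is a trigonometric polynomial in $\phi$ of degree at most $5$. Adding $\pi/3$ to $\phi$ shifts $X(\phi)$ cyclically, so this polynomial has period $\pi/3$ and contains only frequencies divisible by $6$. It is therefore constant, and $S(x)=S(y)$.
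\end{proof}

\end{document}
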